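# Sectorial projections and the Boutet de Monvel calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be the realization of a pseudodifferential boundary problem that is parameter-elliptic on two rays. Gaarde and Grubb showed that its sectorial projection $\Pi_{\theta,\varphi}(B)$ lies sometimes inside and sometimes outside the Boutet de Monvel calculus, and asked for criteria. We give necessary and sufficient ones. The projection is always bounded in $L_2$. It lies in the norm closure of the calculus exactly when a condition of linear algebra holds at each boundary point. It lies in the calculus itself exactly when it preserves smoothness up to the boundary. This in turn is equivalent to the pointwise condition together with the vanishing of an explicit sequence of operators on the boundary. Examples show that no finite jet of the coefficients decides the question.

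## 1. Introduction

This paper determines when the sectorial projection of an elliptic boundary problem belongs to the calculus of Boutet de Monvel [B], and when it is a norm limit of operators in that calculus.

On a closed manifold there is no obstruction. Let $P$ be a classical elliptic pseudodifferential operator ($\psi$do) of order $m>0$ with spectral cuts at angles $\theta<\varphi<\theta+2\pi$. Its sectorial projection is

$$\Pi_{\theta,\varphi}(P)=\tfrac i{2\pi}\int_\Gamma\lambda^{-1}P(P-\lambda)^{-1}\,d\lambda ,\tag{1.1}$$

where $\Gamma$ comes in along $e^{i\varphi}\mathbb R_+$, follows a small clockwise arc around $0$, and goes out along $e^{i\theta}\mathbb R_+$. This is a classical $\psi$do of order $0$; see Wodzicki [W], Ponge [P] and Grubb [G2].

Now let $X$ be a compact manifold of dimension $n\ge2$ with boundary $X'$. Let $B=(P+G)_T$ be the realization of $A=P_++G$ defined by $Tu=0$. Sectorial projections of differential boundary problems go back to Burak [Bu]. For pseudodifferential problems, Gaarde and Grubb [GG] proved that $\log_\theta B=(\log_\theta P)_++G^{\log_\theta}$ and

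$$\Pi_{\theta,\varphi}(B)=\Pi_{\theta,\varphi}(P)_++G_{\theta,\varphi},\qquad G_{\theta,\varphi}=\tfrac i{2\pi}\big(G^{\log_\theta}-G^{\log_\varphi}\big).\tag{1.2}$$

They showed that $G_{\theta,\varphi}$ obeys some of the estimates of a singular Green operator (s.g.o.) and maps $L_2$ to $H^{-\varepsilon}$. For differential problems they obtained $L_p$-boundedness from the estimates of Seeley [S]. They exhibited projections inside and outside the calculus, and asked for criteria on $P,G,T$.

Gaarde [Ga1] then proved that the noncommutative residue vanishes on projections in the calculus, and asked which sectorial projections lie in its norm closure. There is further discussion in his thesis [Ga2]. The residue, which is also the subject of the announcement [GS], is not studied here. We answer the two questions about membership.

In Section 2 we isolate the leading singularity of $G^{\log_\theta}$. As a by-product, $\Pi_{\theta,\varphi}(B)$ is bounded in $L_2$ for pseudodifferential problems too.

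Let $s_l(x')$ be the coefficient of the highest normal derivative in the trace operator $T_l$. Let $\pi_\pm(x')$ be the sectorial projections of the matrices $p_m(x',0,0,\pm1)$. In Section 3 we show that $\Pi_{\theta,\varphi}(B)$ lies in the norm closure of the calculus if and only if

$$\pi_+=\pi_-\quad\text{and}\quad\pi_+\ker s_l\subset\ker s_l\quad\text{on }X',\ \text{ for }0\le l<m.\tag{S}$$

Sections 4 and 5 prove the main result, Theorem 5.3. The projection belongs to the calculus if and only if it preserves $C^\infty$. This happens if and only if (S) holds and, for every $k\ge0$,

$$TA^k\,\Pi_{\theta,\varphi}(P)_+=\sum_{j\le k}S_{kj}\,TA^j+\tau_k\tag{C}$$

with $\psi$dos $S_{kj}$ on $X'$ and a trace operator $\tau_k$ of class $0$. For differential problems, (C) says that a formal Volterra operator preserves a space of Taylor series.

Two ingredients have well-known precedents. Kernels of Mellin type, like those of Section 2, occur in the work of Rempel and Schulze on complex powers [RS]. The order-by-order improvement of an almost commuting projection is familiar on closed manifolds; see for example [CV].

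## 2. The leading singularity at the boundary

We keep the hypotheses of [GG]. The $\psi$do $P$ has integer order $m>0$ on a closed manifold $\widetilde X\supset X$ and satisfies the transmission condition. The s.g.o. $G$ has order and class $m$, and $A=P_++G$ acts in a bundle $E$. Both $P-\lambda$ and $\{A-\lambda,T\}$ are parameter-elliptic [G1, Def. 3.3.1] on the rays $e^{i\theta}\mathbb R_+$ and $e^{i\varphi}\mathbb R_+$, and these rays contain no eigenvalues. All symbols are polyhomogeneous.

We use product structures in a collar of $X'$, and write $E'=E|_{X'}$ and $\gamma_lu=D_n^lu|_{X'}$. The system $T=\{T_0,\dots,T_{m-1}\}$ is normal:

$$T_l=s_l\gamma_l+\sum_{j<l}S'_{lj}\gamma_j+T_l' .$$

Here $T_l$ has order $l$, $s_l:E'\to F_l$ is a surjective morphism, and $T'_l$ has class $0$.

Let $\mathcal G^d$ be the space of s.g.o.s of order $d$ and class $0$, and $\mathcal A$ the algebra of operators $Q_++G'$ of order and class $0$. Their closures are taken in the $L_2$ operator norm, and they contain the compact operators. We abbreviate

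$$\Pi=\Pi_{\theta,\varphi}(B),\qquad\Pi_P=\Pi_{\theta,\varphi}(P)_+,\qquad a(x')=p_m(x',0,0,1).$$

On the two rays we write $\lambda=\mu^m\zeta$ with $\mu>0$ and $|\zeta|=1$.

We need three facts from [G1, Sect. 3.3]; for the third, see also [GG, (2.33)–(2.35)] with regularity $\frac12$.

First, $\{A-\lambda,T\}$ has an inverse $(R_\lambda\ \ K_\lambda)$ in the calculus. With $\|u\|_{m,\mu}=\|u\|_0+\mu^{-m}\|u\|_m$, we have for $\mu\ge1$

$$\|u\|_{m,\mu}\lesssim\mu^{-m}\|(A-\lambda)u\|_0+\sum_l\big(\mu^{-m}\|T_lu\|_{m-l-\frac12}+\mu^{-l-\frac12}\|T_lu\|_0\big).\tag{2.1}$$

Second, the *limit problem*

$$(aD_n^m-\lambda)v=f\ \text{ on }\mathbb R_+,\qquad T^0v:=\{s_l\gamma_lv\}_{l<m}=\phi,\tag{2.2}$$

is uniquely solvable in $H^m(\mathbb R_+)$ for each $x'$. We denote its realization by $B^0$, its Poisson operator by $K^0_\lambda$, and the singular Green kernel of its resolvent by $\tilde g^0$.

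Third, $R_\lambda=((P-\lambda)^{-1})_++G_\lambda$. Up to compact operators with norm $O(|\lambda|^{-1-\varepsilon})$, $G_\lambda$ is given in boundary charts by a symbol-kernel $\tilde g$ with principal part $\tilde g_{-m}$. In the $L_2$-norm with respect to $(x_n,y_n)$, and for $|\alpha|+k+l\ge1$,

$$\begin{aligned}\|D_{x'}^\beta\tilde g_{-m}\|&\lesssim\langle\xi',\mu\rangle^{-m},\\ \|D^\beta_{x'}D^\alpha_{\xi'}x_n^ky_n^l\tilde g_{-m}\|+\|D_{x'}^\beta(\tilde g-\tilde g_{-m})\|&\lesssim\langle\xi'\rangle^{-\frac12}\langle\xi',\mu\rangle^{-m-\frac12}.\end{aligned}\tag{2.3}$$

For $|\xi'|\ge1$, $\tilde g_{-m}$ is the singular Green kernel of the resolvent of the principal boundary symbol realization $b(x',\xi')$. Its strictly homogeneous extension tends to $\tilde g^0$ as $\xi'\to0$.

By scaling, $\tilde g^0(x',x_n,y_n,\lambda)=\mu^{1-m}\tilde g^0(x',\mu x_n,\mu y_n,\zeta)$. The last function is a decaying exponential polynomial in its normal variables. Therefore

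$$h_\theta(x',x_n,y_n)=\int_0^{e^{i\theta}\infty}\tilde g^0(x',x_n,y_n,\lambda)\,d\lambda$$

is rational and homogeneous of degree $-1$ in $(x_n,y_n)$. It has no poles in the closed quadrant except the origin, and its $x'$-derivatives are $O((x_n+y_n)^{-1})$. Let $[\xi']$ be a smooth positive function equal to $|\xi'|$ for $|\xi'|\ge1$.

**Theorem 2.1.** *The operators $G^{\log_\theta}$, $G^{\log_\varphi}$ and $\Pi$ are bounded in $L_2(X,E)$. Modulo compact operators, $G^{\log_\theta}$ is given in boundary charts by a symbol-kernel*

$$h_\theta(x',x_n,y_n)\,e^{-[\xi'](x_n+y_n)}+\tilde f_\theta(x',x_n,y_n,\xi'),\tag{2.4}$$

*where $\tilde f_\theta$ defines an element of $\overline{\mathcal G^0}$. The same holds for $\varphi$.*

*Proof.* By [GG, (A.12)], $G^{\log_\theta}$ equals, modulo a compact operator, the outward integral of $G_\lambda$ over the part $|\lambda|\ge1$ of the ray.

For a symbol-kernel with compact support in $x'$, Fourier transformation in $x'$ and Plancherel's theorem give

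$$\|\operatorname{OPG}(\tilde f)\|\lesssim\sup_{x',\,\xi',\,|\beta|\le n}\|D_{x'}^\beta\tilde f\|_{\mathcal L(L_2(\mathbb R_+))}.\tag{2.5}$$

So $\tilde g-\tilde g_{-m}$ contributes a norm convergent integral of compact operators.

Put $\tilde g'=\tilde g_{-m}-e^{-[\xi'](x_n+y_n)}\tilde g^0$. By (2.3) and homogeneity, the $\xi'$-gradient of the strictly homogeneous version of $D^\beta_{x'}\tilde g_{-m}$ has norm $O(|\xi'|^{-1/2}\mu^{-m-1/2})$. Integration from $\xi'=0$, and comparison with $|\xi'|=1$ when $|\xi'|<1$, give the first of the estimates

$$\|D_{x'}^\beta\tilde g'\|\lesssim\begin{cases}[\xi']^{\frac12}\mu^{-m-\frac12},&\mu\ge[\xi'],\\ [\xi']^{-1}\mu^{1-m},&\mu\le[\xi'].\end{cases}$$

The second follows by estimating the two terms of $\tilde g'$ separately.

Since $|d\lambda|=m\mu^{m-1}d\mu$, the integral $\tilde f_\theta=\int_0^{e^{i\theta}\infty}\tilde g'\,d\lambda$ converges absolutely. With all its $x'$-derivatives, it is a bounded continuous function of $(x',\xi')$ with values in $L_2(\mathbb R_+^2)$. It is quasi-homogeneous of order $0$ for $|\xi'|\ge1$. Approximating first on $|\xi'|=1$ and then in $|\xi'|\le1$, we see that it is a limit of standard symbol-kernels in the norm on the right of (2.5).

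The remaining term integrates to the first term of (2.4). The kernel $(x_n+y_n)^{-1}$ is bounded on $L_2(\mathbb R_+)$, so (2.5) applies, uniformly for the truncated integrals. The boundedness of $\Pi$ follows from (1.2). ∎

On $|\xi'|=1$, (2.3) also allows us to apply $D^\alpha_{\xi'}x_n^ky_n^l$ under the integral. Hence

$$x_n^ky_n^l\tilde f_\theta\ \text{ is a smooth $L_2(\mathbb R^2_+)$-valued function on }S^*X',\ \text{ for all }k,l.\tag{2.6}$$

We shall detect the singularity by dilating the normal variable. Let $\chi(x_n)$ be a cutoff function supported in the collar and equal to $1$ near $0$. For $v\in L_2(X'\times\mathbb R_+,E')$ put

$$U_\mu v(x)=\mu^{\frac12}\chi(x_n)\,v(x',\mu x_n).$$

A family $u_\mu$ has *profile* $v$ if $\|u_\mu-U_\mu v\|_0\to0$ as $\mu\to\infty$. In that case $U_\mu^*u_\mu\to v$. A bounded operator $Y$ has *limit* $Y^0$ if $YU_\mu v$ has profile $Y^0v$ for every $v$; then $\|Y^0\|\le\|Y\|$. Let $\mathcal S$ be the space of smooth $v$ that are rapidly decreasing in $x_n$ with all derivatives.

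**Lemma 2.2.** *If $Q$ is a classical $\psi$do of order $0$, then $Q_+$ has limit $q_0(x',0,0,D_n)_+$. Elements of $\overline{\mathcal G^0}$ have limit $0$. The limit of $G^{\log_\theta}$ is the integral operator in $x_n$ with kernel $h_\theta$.*

*Proof.* It suffices to test on a dense set. The rescaled symbol $q(x',x_n/\mu,\xi',\mu\xi_n)$ tends to $q_0(x',0,0,\xi_n)$ for $\xi_n\ne0$. Testing on functions whose Fourier transform has compact support in $\{\xi_n\neq0\}$, and then truncating, gives the first assertion.

For $v\in\mathcal S$, $U_\mu v$ and its tangential derivatives tend to $0$ in $L_1$ with respect to $x_n$. This gives the second assertion.

The first term of (2.4) rescales to $h_\theta e^{-[\xi'](x_n+y_n)/\mu}$, and dominated convergence gives the third. ∎

**Lemma 2.3.** *Fix one of the two rays. Let $u_\mu\in C^\infty(X,E)$. Assume that $\mu^{-m}(A-\lambda)u_\mu$ has profile $f\in\mathcal S$, and that $\mu^{-l-\frac12}T_lu_\mu\to\phi_l$ in $C^\infty$ for each $l$.*

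*(i) The family $u_\mu$ has as profile the solution $v\in\mathcal S$ of $(aD_n^m-\zeta)v=f$, $T^0v=\phi$.*

*(ii) If moreover $\mu^{-m}(A-\lambda)u_\mu\to0$ in $C^\infty$, then $\mu^{-l-\frac12}\gamma_lu_\mu\to\gamma_lv$ in $C^\infty$ for $l<m$. Also, every trace operator or s.g.o. of class $0$ maps $u_\mu$ to a family bounded in $C^\infty$.*

*Proof.* Locally $A=\sum_{|\alpha|\le m}Q_{\alpha,+}D^\alpha+G'$, where the $Q_\alpha$ have order $0$ and $G'$ is an s.g.o. of class $m$. The coefficient of $D_n^m$ has limit $a$. Applied to $U_\mu v$, all other terms are $O(\mu^{m-1/2})$ in $L_2$. Hence $\mu^{-m}AU_\mu v$ has profile $aD_n^mv$. Also $\mu^{-l-1/2}T_lU_\mu v\to s_l\gamma_lv$ in $C^\infty$. Now (2.1) gives $\|u_\mu-U_\mu v\|_{m,\mu}\to0$, which proves (i).

For (ii), note that a trace operator $\tau$ of order $l<m$ and class $l+1$ satisfies

$$\mu^{-m}\|\tau u\|_{m-l-\frac12}+\mu^{-l-\frac12}\|\tau u\|_0\lesssim\|u\|_{m,\mu}.$$

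So the traces converge in $L_2(X')$.

Let $V$ be a first-order differential operator with scalar principal symbol that is tangential and independent of $x_n$ near $X'$. Then $[A,V]$ has order and class $m$. If $V'$ acts in $F_l$ with the same principal symbol, then $T_lV-V'T_l$ has order $l$ and class $l+1$. The same holds for iterated commutators.

By (2.1) and induction on $k$, every $V_1\cdots V_ku_\mu$ is bounded in $\|\cdot\|_{m,\mu}$. The normalized traces are therefore bounded in $C^\infty$, and so they converge there. Finally, trace operators and s.g.o.s of class $0$ map the sections with all tangential derivatives in $L_2$ continuously into $C^\infty$. ∎

## 3. The norm closure of the calculus

By Lemma 2.2, $\Pi$ has a limit $\Pi^0$. It acts in $x_n$ for each $x'$ and commutes with dilations. It equals $\frac12(\pi_++\pi_-)$ plus the principal value integral operator with the rational kernel

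$$k^0(x',x_n,y_n)=\frac i{2\pi}\Big(\frac{\pi_+-\pi_-}{x_n-y_n}+h_\theta-h_\varphi\Big).\tag{3.1}$$

Let $\Lambda$ be the open sector from $\theta$ to $\varphi$, and $\Lambda'$ the one from $\varphi$ to $\theta+2\pi$.

**Lemma 3.1.** *Assume $\pi_+=\pi_-$ on $X'$. Then $\Pi_{\theta,\varphi}(P)$ satisfies the transmission condition. If $m$ is odd, then $\varphi-\theta\ne\pi$, and the full symbol of $\Pi_{\theta,\varphi}(P)$ is identically $0$ or identically $I$ near $X'$.*

*Proof.* For even $m$ this is [GG, Lemma 4.7]. Let $m$ be odd. On the range of $\pi_+$, both $a$ and $-a$ have their eigenvalues in $\Lambda$. Hence $\pi_+=0$ if $\varphi-\theta\le\pi$. Likewise $\pi_+=I$ if $\varphi-\theta\ge\pi$.

The principal symbol of $\Pi_{\theta,\varphi}(P)$ has locally constant rank, so it is $0$ or $I$ near $X'$. Since the full symbol is idempotent, its lower order terms vanish there. ∎

We shall use the following *rotation principle*. Let $v$ be a decaying solution of $aD_n^mv=\zeta v$ with values in an $a$-invariant subspace. Suppose that on this subspace $a\xi_n^m-e^{im\alpha}\zeta$ is invertible for all real $\xi_n$ and $0\le\alpha\le\alpha_0$. Then $v(e^{i\alpha}x_n)$ decays for these $\alpha$. Indeed, the characteristic roots are multiplied by $e^{i\alpha}$ and never become real.

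**Theorem 3.2.** *The following are equivalent:*

1. *$\Pi\in\overline{\mathcal A}$.*
2. *$k^0=0$.*
3. *Condition (S) holds.*

*Proof.* Since $h_\theta-h_\varphi$ is regular on the diagonal, condition 2 means that $\pi_+=\pi_-$ and $h_\theta=h_\varphi$. By Theorem 2.1 and Lemma 3.1, this implies 1.

Conversely, the limit of an element of $\mathcal A$ is multiplication by a matrix function of $x'$, by the transmission condition. Under 1, $\Pi^0$ is a norm limit of such operators. It is therefore local, and 2 follows.

Assume 2, so that $\Pi^0=\pi_+$. The projection $\Pi$ commutes with the uniformly bounded family $\mu^mR_\lambda$. By Lemma 2.3(i), $\pi_+$ commutes with $(B^0-\zeta)^{-1}$. Hence it preserves the boundary conditions $\gamma_lv\in\ker s_l$, which gives (S).

Assume (S). Then (2.2) is the direct sum of a problem in $\ker\pi_+$ and one in $\operatorname{ran}\pi_+$. The homogeneous boundary conditions are invariant under rotation of $x_n$. By the rotation principle, the first problem is uniquely solvable for all $\lambda\in\overline\Lambda\setminus\{0\}$. Its kernel $\tilde g^0$ is holomorphic there and is $O(\mu^{1-m}e^{-c\mu(x_n+y_n)})$, with $\mu=|\lambda|^{1/m}$. Cauchy's theorem gives $h_\theta=h_\varphi$ on $\ker\pi_+$. The same argument in $\Lambda'$ applies to $\operatorname{ran}\pi_+$. ∎

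**Example 3.3.** For the Dirichlet condition and even $m$, each $\ker s_l$ is $0$ or $E'$. So $\Pi\in\overline{\mathcal A}$, whatever $P$ and $G$ are.

If $m$ is odd and $\varphi-\theta=\pi$, then $\Pi\notin\overline{\mathcal A}$. This covers [GG, Example 4.8] and the positive eigenprojections of selfadjoint problems of odd order.

For an even-order example, take $P=\operatorname{diag}(-\Delta,2\Delta)$ with $\gamma_0u_1=\gamma_0u_2$ and $\gamma_1u_1=2\gamma_1u_2$. This problem is parameter-elliptic on the imaginary axis. Here $\ker s_0=\mathbb C(1,1)$ is not invariant under $\pi_+=\operatorname{diag}(1,0)$, so $\Pi_{-\pi/2,\pi/2}(B)\notin\overline{\mathcal A}$.

## 4. Obstructions to smoothness

Let $s_l^c:E'\to\ker s_l$ be a projection, so that $\hat s_l=(s_l,s_l^c)$ is an isomorphism. Put $T_l^c=s_l^c\gamma_l$, $\varrho_l=(T_l,T_l^c)$ and $\varrho=\{\varrho_l\}_{l<m}$.

A trace operator of class $N$ has a unique representation $\sum_{j<N}S_j\gamma_j+\tau'$ with $\tau'$ of class $0$. Now $\varrho_lA^j$ equals $\hat s_la^j\gamma_{l+jm}$ plus an operator of class $l+jm$. By triangular elimination, every trace operator is therefore *uniquely* a finite sum

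$$\sum_jS_j\,\varrho A^j+\tau',\qquad\tau'\text{ of class }0,\tag{4.1}$$

with matrices $S_j$ of $\psi$dos on $X'$. The order of $\tau'$ is at most that of the given operator. For operators of class $m$, only $j=0$ occurs.

Suppose that $\Pi_{\theta,\varphi}(P)$ satisfies the transmission condition. Then $[A,\Pi_P]$ is an s.g.o. of order and class $m$.

**Definition 4.1.** The *obstructions* $\Omega_k$, together with $\psi$dos $M_k$ and trace operators $\tau_k$ of class $0$, are defined recursively by

$$\begin{aligned}T\Pi_P&=M_0T+\Omega_0T^c+\tau_0,\\ \tau_kA+TA^k[A,\Pi_P]&=M_{k+1}T+\Omega_{k+1}T^c+\tau_{k+1}.\end{aligned}$$

The left-hand sides have class $m$, so the definition makes sense. Induction gives

$$TA^k\Pi_P=\sum_{j\le k}(M_{k-j}T+\Omega_{k-j}T^c)A^j+\tau_k.\tag{4.2}$$

By the uniqueness in (4.1), condition (C) holds for all $k$ if and only if all $\Omega_k$ vanish.

We may assume from now on that $B$ and $P$ are invertible. Indeed, replace them by $B-c$ and $P-c$ for a small generic $c$. Moving the contour in [GG, (4.7)] shows that the projections change by finitely many Riesz projections. These have smooth kernels, since the resolvents and their adjoints have order $-m$ and class $0$. Conditions (S) and (C) are unchanged.

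Put $R=R_0$ and $K=K_0$. By elliptic regularity,

$$D(B^k)=\{u\in H^{km}:TA^ju=0\text{ for }j<k\}.$$

For smooth $u$ we have $u=RAu+KTu$. Since $\Pi$ commutes with $R$, iteration gives

$$\Pi u=R^N\Pi A^Nu+\sum_{j<N}R^j\,\Pi K\,TA^ju.\tag{4.3}$$

If $\Pi$ preserves $C^\infty(X,E)$, it is continuous there by the closed graph theorem.

**Proposition 4.2.** *If $\Pi$ preserves $C^\infty(X,E)$, then (S) holds.*

*Proof.* Let $v\in\mathcal S$. Then $A^NU_\mu v=O(\mu^{Nm})$ in $L_2$, and $TA^jU_\mu v=O(\mu^{Nm})$ in $C^\infty$ for $j<N$. By (4.3), $\|\Pi U_\mu v\|_{Nm}=O(\mu^{Nm})$. So $U_\mu^*\Pi U_\mu v$ is bounded in $H^{Nm}(\mathbb R_+;L_2(X'))$, and $\Pi^0v$ belongs to this space for every $N$.

Take $v=x_n^j\chi(x_n)\psi(x')$ and

$$w=v-2^{-j}v(x',2x_n)=x_n^j\big(\chi(x_n)-\chi(2x_n)\big)\psi .$$

Since $\Pi^0$ commutes with dilations, $\gamma_j\Pi^0w=0$. On the other hand, $w$ vanishes near $x_n=0$, so

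$$\gamma_j\Pi^0w=D_{x_n}^jk^0(x',0,1)\psi\int_0^\infty\frac{\chi(y)-\chi(2y)}y\,dy=(\log2)\,D_{x_n}^jk^0(x',0,1)\psi .$$

Thus the rational function $k^0(x',\cdot,1)$ vanishes to infinite order at $0$. Hence $k^0=0$, and Theorem 3.2 applies. ∎

**Proposition 4.3.** *If $\Pi$ preserves $C^\infty(X,E)$, then all $\Omega_k$ vanish.*

*Proof.* Condition (S) holds, so $\Pi$ and $\Pi_P$ both have limit $\pi_+$. For odd $m$, (C) follows at once from Lemma 3.1. Let $m$ be even.

Put $Z=\Pi_P-\Pi$. By (4.3), on smooth sections,

$$[A,\Pi]=A\Pi KT,\qquad TA^k\Pi=\sum_{j\le k}(TA^{k-j}\Pi K)\,TA^j .$$

Together with (4.2), this gives

$$TA^kZ=\sum_{j\le k}L_{k-j}\,\varrho A^j+\tau_k,\qquad L_k\varrho=(M_k-TA^k\Pi K)T+\Omega_kT^c.\tag{4.4}$$

The $L_k$ are continuous on smooth sections over $X'$. We show that they all vanish.

Suppose not. Let $L_k^{pl}$ be the entry of $L_k$ that acts on $\varrho_l$ and takes values in $F_p$. Let $\kappa$ be the least value of $km+p-l$ for which $L_k^{pl}\ne0$. For solutions $u(x',x_n)$ of $aD_n^mu=\zeta u$ that are smooth in $x'$, define

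$$(\mathcal Lu)_p=\sum_{km+p-l=\kappa}\zeta^{-k}L_k^{pl}\,\hat s_l\gamma_lu .$$

We will prove that $\mathcal L=0$. Since the Cauchy data of $u$ are arbitrary, this is a contradiction. Fix $N\ge1$ with $Nm\ge\kappa+m$. Unless a norm is displayed, the $O$-terms below refer to the $C^\infty$ topology.

*Step 1: a family of approximate solutions.* Let $\psi$ be a smooth section of one of the bundles $F_q$. Put $w=\Pi K\psi$ and

$$u_\lambda=w+\lambda R_\lambda w+\sum_{j=1}^N\lambda^{-j}A^jw.\tag{4.5}$$

The first two terms add up to $\Pi K_\lambda\psi$. We have

$$(A-\lambda)u_\lambda=\lambda^{-N}A^{N+1}w,\qquad Tu_\lambda=Tw+O(\lambda^{-1}),\qquad(I-\Pi)u_\lambda=O(\lambda^{-1}).\tag{4.6}$$

By Lemma 2.3, $\mu^{q+1/2}K_\lambda\psi$ has profile $K^0_\zeta\psi$. Since $q<m$, it follows that $\mu^{q+1/2}u_\lambda$ has profile

$$u^0=\pi_+K^0_\zeta\psi .$$

Moreover, $T_lw=0$ for $l<q$. Otherwise, take the least $l$ with $T_lw\neq0$. Lemma 2.3 would give $\mu^{l+1/2}u_\lambda$ a nonzero profile, although this family tends to $0$ in $L_2$.

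Hence Lemma 2.3(ii) applies to $\mu^{q+1/2}u_\lambda$. It gives

$$\mu^{q-l}\varrho_lu_\lambda\to\hat s_l\gamma_lu^0\ \text{ in }C^\infty,\qquad\tau_Nu_\lambda=O(1),\qquad G'u_\lambda=O(\lambda)\tag{4.7}$$

for every s.g.o. $G'$ of class $m$. By (4.6), also $A^ju_\lambda=\lambda^ju_\lambda+O(\lambda^{j-1-N})$.

*Step 2: the image under $Z$.* Put $v_\lambda=\lambda^{-N}A^NZu_\lambda$. From (4.4), (4.6) and (4.7),

$$\begin{aligned}(A-\lambda)v_\lambda&=\lambda^{-N}A^N\big([A,Z]u_\lambda+Z(A-\lambda)u_\lambda\big)=O(\lambda^{1-N}),\\ Tv_\lambda&=\sum_{k\le N}\lambda^{-k}L_k\varrho u_\lambda+O(\lambda^{-N}).\end{aligned}$$

By the choice of $\kappa$ and $N$, Lemma 2.3 shows that $\mu^{q+\kappa+1/2}v_\lambda$ has profile $v^0_\zeta=K^0_\zeta\mathcal Lu^0$, and that

$$\mu^{q+\kappa-l}\gamma_lv_\lambda\to\gamma_lv_\zeta^0\qquad(l<m).\tag{4.8}$$

We claim that $\pi_+v^0_\zeta=0$. In the identity

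$$\Pi_PA^N(\Pi_P-I)=(\Pi_P^2-\Pi_P)A^N+\sum_{j<N}\Pi_PA^{N-1-j}[A,\Pi_P]A^j,$$

each term on the right has the form $G'A^j$, with $j\le N$ and $G'$ an s.g.o. of class at most $m$. Since $Z=(\Pi_P-I)+(I-\Pi)$, Step 1 gives $\Pi_Pv_\lambda=O(\lambda)$.

Consequently $D_n^kU_\mu^*(\mu^{q+\kappa+1/2}\Pi_Pv_\lambda)\to0$ in $L_2$ for large $k$. The profile $\pi_+v^0_\zeta$ is thus a polynomial in $x_n$. Being square integrable, it is zero.

*Step 3: continuation through $\Lambda'$.* Let $\Gamma'$ be the contour $\Gamma$ with both rays turned slightly into $\Lambda$. Since $\Pi w=w$, the resolvent equation gives

$$R_\lambda w=\tfrac i{2\pi}\int_{\Gamma'}(z-\lambda)^{-1}R_zw\,dz$$

for $\lambda$ near the two original rays. This formula extends $R_\lambda w$ holomorphically, with bounded $L_2$-norm, to $\overline{\Lambda'}\cap\{|\lambda|\ge1\}$. The identity $R_\lambda w=Rw+\lambda RR_\lambda w$ persists. So the extension is holomorphic and of polynomial growth in every Sobolev space, and the same is true of $u_\lambda$ and $v_\lambda$.

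By (4.8), $\lambda^{(q+\kappa-l)/m}\gamma_lv_\lambda$ has a limit along each boundary ray. The Phragmén–Lindelöf theorems show that it is bounded and that the two limits agree. With $s=e^{i(\theta+2\pi-\varphi)/m}$, comparison of Cauchy data gives

$$v^0_{e^{i\varphi}}(x',sx_n)=s^{q+\kappa}\,v^0_{e^{i\theta}}(x',x_n).$$

The right-hand side decays and takes values in $\ker\pi_+$. By the rotation principle, it still decays after a further rotation through the angle $(\varphi-\theta)/m$. The total rotation is $\omega=e^{2\pi i/m}$.

From now on let $\zeta=e^{i\varphi}$, and put $(Ju)(x',x_n)=u(x',\omega x_n)$. As $q$ and $\psi$ vary, the $u^0$ span the decaying solutions with values in $\operatorname{ran}\pi_+$. We have proved:

$$\text{if }u=\pi_+u\text{ is a decaying solution, then }JK^0_\zeta\mathcal Lu\text{ decays.}\tag{4.9}$$

*Step 4: an algebraic argument.* Since $\gamma_lJ=\omega^l\gamma_l$,

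$$T^0v=\mathcal Lu\quad\text{implies}\quad T^0(\omega^{-\kappa}Jv)=\mathcal LJu.\tag{4.10}$$

Let $\Xi(x')$ be the $m$-th root of $\zeta a^{-1}$ whose eigenvalues have arguments in $]0,2\pi/m[$. Take $u=e^{ix_n\Xi}c(x')$ with $\pi_+c=c$, and put $v=K^0_\zeta\mathcal Lu$.

The solutions $J^ju$ decay for $0\le j<m/2$. By (4.9), (4.10) and induction, $\omega^{-j\kappa}J^jv$ decays and equals $K^0_\zeta\mathcal LJ^ju$ for $0\le j\le m/2$. But $J^{m/2}v=v(x',-x_n)$. An exponential polynomial that decays in both directions is zero. So $v=0$ and $\mathcal Lu=0$.

By (4.10), $\mathcal L$ vanishes on all $J^ju$, and these span the solutions with values in $\operatorname{ran}\pi_+$. Thus $L_k^{pl}\hat s_l\pi_+=0$ whenever $km+p-l=\kappa$.

Now exchange the two sectors. This replaces $\Pi$, $\Pi_P$, $\pi_+$ by $I-\Pi$, $I-\Pi_P$, $I-\pi_+$, and $L_k$ by $-L_k$. We obtain $L_k^{pl}\hat s_l(I-\pi_+)=0$ for the same indices. Hence $\mathcal L=0$. ∎

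## 5. Projections in the calculus

We now show that there are no further obstructions. Let $\sigma$ denote the principal boundary symbol of the relevant order, regarded as a family of operators parametrized by $S^*X'$.

Call $G'\in\mathcal G^d$ *flat* if $TA^kG'=0$ for all $k$, and write $\mathcal F^d$ for the space of these operators. Flat singular Green boundary symbols are defined in the same way, using $\sigma(T)$ and $\sigma(A)$. The next two lemmas are proved in the Appendix.

**Lemma 5.1.** *Let $d\in\mathbb Z\cup\{-\infty\}$. For each $k\ge0$, let $\tau_k$ be a trace operator of class $0$ whose $F_l$-component has order $d+km+l$. Then there is $G'\in\mathcal G^d$ with $TA^kG'=\tau_k$ for all $k$.*

Two consequences follow by subtracting a correction of lower order. Every flat boundary symbol is the principal symbol of an element of $\mathcal F^d$. A series of flat operators with orders tending to $-\infty$ has a flat asymptotic sum.

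The second lemma applies in two settings.

- **(I)** The operators are families on $L_2(\mathbb R_+)\otimes E_{x'}$ parametrized by $S^*X'$. We take $b=b(x',\xi')$, and $\mathcal F$ is the space of flat boundary symbols.
- **(II)** The operators act on $L_2(X,E)$, with no parameter. We take $b=B$ and $\mathcal F=\mathcal F^{-\infty}$.

In both settings we write

$$r=b^{-1},\qquad\pi_b=\Pi_{\theta,\varphi}(b),\qquad\delta w=bwr-w,$$

the last for $w$ preserving $D(b)$. A norm-smooth family of bounded operators is called *regular*. It is *decaying* if $x_n^lw$ and $wx_n^l$ are regular for all $l$. In setting (II), both words just mean bounded.

Assume (S). In setting (I), $\pi_b$ is a projection by the resolvent equation. Since $h_\theta=h_\varphi$, integration of the boundary symbol resolvent shows that

$$\pi_b-\sigma(\Pi_P)\ \text{ has the kernel }\ \tfrac i{2\pi}(\tilde f_\theta-\tilde f_\varphi).\tag{5.1}$$

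By (2.6), this difference is compact and decaying.

**Lemma 5.2.** *Assume (S). The following statements hold in both settings.*

*(i) If $d\in\mathcal F$ and $\pi_bd+d\pi_b=d$, there is $f\in\mathcal F$ with $\delta f=-d$ and $\pi_bf+f\pi_b=f$.*

*(ii) Suppose that $e$ preserves $D(b)$, that $\delta e$ and $e^2-e$ lie in $\mathcal F$, and that $\pi_b-e$ is compact and decaying. Then $\pi_b-e\in\mathcal F$.*

**Theorem 5.3.** *For $B=(P+G)_T$ as in Section 2, the following are equivalent:*

- **(a)** *$\Pi_{\theta,\varphi}(P)$ satisfies the transmission condition, and $G_{\theta,\varphi}$ is a polyhomogeneous s.g.o. of order and class $0$.*
- **(b)** *$\Pi_{\theta,\varphi}(B)$ belongs to the Boutet de Monvel calculus, with some order and class.*
- **(c)** *$\Pi_{\theta,\varphi}(B)$ maps $C^\infty(X,E)$ into itself.*
- **(d)** *Condition (S) holds, and $\Omega_k=0$ for all $k\ge0$.*

*Proof.* Clearly (a) implies (b), and (b) implies (c). Propositions 4.2 and 4.3 show that (c) implies (d). Assume (d).

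Call $Y\in\Pi_P+\mathcal G^0$ *admissible* if it preserves every $D(B^k)$. By Lemma 5.1, there is $G_0\in\mathcal G^0$ with $TA^kG_0=-\tau_k$ for the $\tau_k$ of (4.2). Then $Y_0=\Pi_P+G_0$ satisfies

$$TA^kY_0=\sum_{j\le k}M_{k-j}TA^j,$$

so it is admissible. Adding an element of $\mathcal F^0$ preserves admissibility.

For admissible $Y$, the operators $\delta Y=AYR-Y$ and $Y^2-Y$ have no $\psi$do part, so they lie in $\mathcal G^0$. They are flat. Indeed, their compositions with $TA^k$ are trace operators of class $0$ that vanish on the dense subspace $D(B^{k+1})$ of $L_2$.

*The principal symbol.* By (5.1), Lemma 5.2(ii) applies to $e=\sigma(Y_0)$. Thus $\pi_b-\sigma(Y_0)$ is a flat boundary symbol. Adding a flat operator with this symbol gives an admissible $Y_1$ with $\sigma(Y_1)=\pi_b$. It follows that $\delta Y_1$ and $Y_1^2-Y_1$ lie in $\mathcal F^{-1}$.

*The lower order terms.* Let $j\ge1$. Suppose $Y_j$ is admissible, $\sigma(Y_j)=\pi_b$, and both $\delta Y_j$ and $N_j=Y_j^2-Y_j$ lie in $\mathcal F^{-j}$. Put

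$$Y'=3Y_j^2-2Y_j^3=Y_j+N_j(I-2Y_j).$$

Then $Y'-Y_j$ and $\delta Y'$ lie in $\mathcal F^{-j}$, while

$$Y'^2-Y'=N_j^2(4N_j-3)\in\mathcal F^{-2j}.$$

Hence $Y'+\delta Y'=BY'R$ is also idempotent modulo $\mathcal F^{-2j}$. So the symbol $d$ of $\delta Y'$ of order $-j$ satisfies $\pi_bd+d\pi_b=d$.

Take $f$ from Lemma 5.2(i), and obtain $Y_{j+1}$ by adding to $Y'$ an element of $\mathcal F^{-j}$ with symbol $f$. The symbols of order $-j$ of $\delta Y_{j+1}$ and $Y_{j+1}^2-Y_{j+1}$ are $d+\delta f$ and $\pi_bf+f\pi_b-f$. Both vanish, which completes the induction.

*The smoothing remainder.* A flat asymptotic sum of the differences $Y_{j+1}-Y_j$ yields an admissible $Y$ with

$$\sigma(Y)=\pi_b,\qquad\delta Y\in\mathcal F^{-\infty},\qquad Y^2-Y\in\mathcal F^{-\infty}.$$

By Theorem 2.1 and (5.1), $\Pi-Y$ is given, modulo compact operators, by Hilbert–Schmidt symbol-kernels that vanish for $|\xi'|\ge1$. Thus $\Pi-Y$ is compact. Lemma 5.2(ii), now in setting (II), shows that it has a smooth kernel. This proves (a). ∎

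**Corollary 5.4.** *If $\pi_+=\pi_-=0$ on $X'$, or $\pi_+=\pi_-=I$ on $X'$, then $\Pi\in\mathcal A$ for all $G$ and $T$ satisfying our hypotheses. In particular this holds whenever $X$ is connected and $E$ is a line bundle.*

*Proof.* As in Lemma 3.1, the full symbol of $\Pi_{\theta,\varphi}(P)$ is $0$ or $I$ near $X'$. So (S) and (C) hold. For the last assertion, note that $S^*X$ is connected, so a scalar $p_m$ stays in one of the two sectors. ∎

For differential problems the criterion is purely formal. Under the transmission condition, the symbol of $\Pi_{\theta,\varphi}(P)$ has the same expansion $\sum_{j\ge0}c_j(x,\xi')\xi_n^{-j}$ for $\xi_n\to+\infty$ and $\xi_n\to-\infty$. The $c_j$ are Taylor series in $x_n$ and polynomials in $\xi'$. Define

$$\widehat\Pi=\sum_{j\ge0}c_j(x,D')D_n^{-j},\qquad D_n^{-1}=i\int_0^{x_n},$$

acting on the space of formal series $C^\infty(X',E')[[x_n]]$.

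**Corollary 5.5.** *Let $P$ and $T$ be differential, and $G=0$. Then $\Pi\in\mathcal A$ if and only if $\pi_+=\pi_-$ and $\widehat\Pi$ preserves*

$$\mathcal D=\{u\in C^\infty(X',E')[[x_n]]:\ TP^ku=0\text{ for all }k\}.$$

*Proof.* Assume $\pi_+=\pi_-$, which is necessary. For a $\psi$do $Q$ with the transmission property, $\gamma_0Q_+$ is given modulo class $0$ by the part of its symbol that is polynomial in $\xi_n$. So $TP^k\Pi_P$ equals $TP^k\widehat\Pi$ modulo class $0$, and (4.2) becomes

$$TP^k\widehat\Pi=\sum_{j\le k}(M_{k-j}T+\Omega_{k-j}T^c)P^j .$$

The data $\varrho P^ju$, $j\ge0$, of a formal series can be prescribed freely. Hence $\widehat\Pi\mathcal D\subset\mathcal D$ exactly when all $\Omega_k$ vanish. The diagonal entries of $\Omega_0$ are $s_l\pi_+|_{\ker s_l}$, so this includes the rest of (S). ∎

**Example 5.6.** Let $m$ be even. Suppose the differential operator $P$ commutes near $X'$ with a reflection $\mathcal Ju=c(x')u(x',-x_n)$, where $c^2=I$. Take the boundary condition $\gamma_l(u-\mathcal Ju)=0$ for $l<m$. Then $\mathcal D$ consists of the $\mathcal J$-invariant series, and $\widehat\Pi$ commutes with $\mathcal J$. So $\Pi\in\mathcal A$. This contains [GG, Example 4.9].

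In the last two examples, $X=\mathbb T^{n-1}\times[0,1]$, $L=-\Delta$, $T=\gamma_0$ and $\varphi=-\theta=\pi/2$. In both, $\Pi\in\overline{\mathcal A}$ by Example 3.3.

**Example 5.7.** No finite jet of the coefficients decides membership. Let

$$P=\begin{pmatrix}L&V\\0&-L\end{pmatrix}.$$

For $V=0$ we have $\Pi\in\mathcal A$. Take instead $V=x_n^l\chi(x_n)$, with $l\equiv1\pmod4$ as large as we please. Modulo smoothing operators,

$$\Pi_{\theta,\varphi}(P)=\begin{pmatrix}I&W\\0&0\end{pmatrix},\qquad LW+WL=V .$$

Put $\epsilon_j=x_n^j/j!$. At $\xi'=0$ and near $x_n=0$, the symbol of $W$ is a linear combination of the terms $x_n^{l-k}\xi_n^{-2-k}$, $0\le k\le l$. So $\widehat W\epsilon_j=w(j)\epsilon_{j+l+2}$ for a polynomial $w$, and

$$w(j)+w(j-2)=-(j+1)\cdots(j+l).$$

The unique polynomial solution is

$$w(j)=-\partial_z^l\,\frac{z^{j+l+2}}{1+z^2}\Big|_{z=1}.$$

Partial fractions give $|w(-1)|=l!\,2^{-(l+1)/2}\ne0$.

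The series $u=((l+1)!\,\epsilon_{l+3},\,\epsilon_1)$ satisfies $Pu=0$ and $\gamma_0u=0$, so $u\in\mathcal D$. But $\widehat\Pi u=(-w(-1)\epsilon_{l+3},0)$ is not in $\mathcal D$, because $l+3$ is even. Hence $\Pi\notin\mathcal A$.

**Example 5.8.** For pseudodifferential problems, membership is not even determined by the full symbols. Let $P=\operatorname{diag}(L,-L)$ and $Gu=(\int_Xu_2\,dx,\,0)$, a smoothing operator of rank one. Modulo trace operators of class $0$,

$$(TA^2\Pi_Pu)_1=(TA^2u)_1+\int_XLu_2\,dx .$$

The last term is the boundary integral of the interior normal derivative of $u_2$. So $\Omega_2\ne0$, and $\Pi$ does not preserve $C^\infty$.

## Appendix A. The lemmas of Section 5

*Proof of Lemma 5.1.* We first solve the problem for boundary symbols. Let $s_l^+$ be a right inverse of $s_l$, and put

$$k'_\varepsilon\phi=\chi(x_n/\varepsilon)\sum_l\frac{(ix_n)^l}{l!}\,s_l^+\phi_l .$$

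As $\varepsilon\to0$, $\sigma(T)k'_\varepsilon$ converges, with all parameter derivatives, to a unipotent triangular matrix. So for small $\varepsilon$, $k_\varepsilon=k'_\varepsilon(\sigma(T)k'_\varepsilon)^{-1}$ is a right inverse of $\sigma(T)$. It tends to $0$ in every polynomially weighted $L_2$-space, with all parameter derivatives. Put

$$g=\sum_{j\ge0}r^jk_{\varepsilon_j}t_j,\qquad t_j=\sigma(\tau_j)-\sum_{l<j}\sigma(TA^{j-l})\,k_{\varepsilon_l}t_l .$$

The operator $r^j$ gains $jm$ derivatives in weighted spaces. So we can choose the $\varepsilon_j$ successively such that the kernel of the $j$-th term has norm at most $2^{-j}$ in $H^j(\mathbb R_+^2)$, with weight $\langle x_n,y_n\rangle^j$ and with $j$ parameter derivatives. The series then converges to a smooth family of Schwartz kernels. Since $\sigma(T)r=0$, we get $\sigma(TA^k)g=\sigma(\tau_k)$ for all $k$.

For $d=-\infty$, use the same formulas with $R$ in place of $r$ and $K_{\lambda_j}$ in place of $k_{\varepsilon_j}$. By (2.1), $\|K_\lambda\phi\|_0\lesssim\mu^{-1/2}\|\phi\|_m$. So the kernels converge in $C^\infty(X\times X)$ if $|\lambda_j|$ grows fast enough.

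For finite $d$, an s.g.o. with symbol $g$ solves all the equations up to errors of one order lower. Repeat this, take an asymptotic sum, and remove the smoothing errors by the case $d=-\infty$. ∎

*Proof of Lemma 5.2.* Let $\mathcal M$ be the algebra of those $w$ for which all $b^kwr^k$, $k\ge0$, are defined and regular. Let $\mathcal I$ consist of those $w$ for which all $b^kw$ are defined and regular. Then $\mathcal I$ is a two-sided ideal in $\mathcal M$ containing $\mathcal F$, and $\pi_b\in\mathcal M$. If $\delta w\in\mathcal F$, then

$$b^kwr^k=w+\sum_{j<k}b^j(\delta w)r^j,\tag{A.1}$$

and the sum lies in $\mathcal F$.

We first observe:

$$\text{if }w\in\mathcal I\text{ is decaying and }\delta w\in\mathcal F,\text{ then }w\in\mathcal F.\tag{A.2}$$

Indeed, $w=r^k(b^kw)$ maps $L_2$ to $H^{km}$. By (A.1), $w^*$ differs from $(r^*)^k(b^kw)^*$ by an operator with smooth kernel, of Schwartz class in setting (I). So $w^*$ also maps $L_2$ to $H^{km}$.

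In setting (II), this shows that $w$ has a smooth kernel. In setting (I), $w$ and $w^*$ are, by the decay, smooth families of maps from $L_2$ to the Schwartz space. So $w$ is a smooth family of Schwartz kernels. Flatness holds because the range of $w$ lies in every $D(b^k)$.

Put $r_\lambda=(b-\lambda)^{-1}$. On $\Gamma$, the operators $\lambda r_\lambda$ and $br_\lambda=I+\lambda r_\lambda$ are uniformly bounded. In setting (I), this remains true for their parameter derivatives, and after conjugation by any power of $\langle x_n\rangle$. This follows from (2.3) and the elementary estimates of $(p_m-\lambda)^{-1}$. By (5.1), $\pi_b$ has the same boundedness properties.

For $d\in\mathcal F$ and $u\in D(b)$, define

$$\Phi(d)u=-\tfrac i{2\pi}\int_\Gamma r_\lambda\,d\,br_\lambda u\,d\lambda .$$

Inserting $r_\lambda d=-\lambda^{-1}d+\lambda^{-1}r_\lambda bd$, we obtain

$$\Phi(d)=d\pi_b-\tfrac i{2\pi}\int_\Gamma\lambda^{-1}r_\lambda(bd)\,br_\lambda\,d\lambda ,$$

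with a norm convergent integral. So $\Phi(d)$ is decaying. Since $b^k\Phi(d)=\Phi(b^kd)$, it lies in $\mathcal I$.

We have $\delta(r_\lambda d\,br_\lambda)=[d,r_\lambda]$. For $e$ as in (ii), we also have $[r_\lambda,e]=-r_\lambda(\delta e)br_\lambda$. Integration over $\Gamma$ gives

$$\delta\Phi(d)=[\pi_b,d],\qquad[\pi_b,e]=\Phi(\delta e).\tag{A.3}$$

(i) Put $f=-[\pi_b,\Phi(d)]$. It is decaying, lies in $\mathcal I$, and satisfies $\pi_bf+f\pi_b=f$. By (A.3), $\delta f=-[\pi_b,[\pi_b,d]]=-d$. Now (A.2) gives $f\in\mathcal F$.

(ii) Put $z=\pi_b-e$. By (A.1), $e\in\mathcal M$, and $z_k=b^kzr^k$ is compact for each $k$. By (A.3), $\pi_b$ and $e$ are commuting idempotents modulo $\mathcal I$. Hence

$$(I-z^2)z\in\mathcal I .$$

The operators $I-z^2$ and $I-z_k^2$ are Fredholm of index $0$, and

$$(I-z^2)r^k=r^k(I-z_k^2).$$

Since $r^k$ is injective with dense range, it induces an injection between the kernels and a surjection between the cokernels. The equality of the indices forces both maps to be bijective. It follows that $(I-z^2)u\in D(b^k)$ implies $u\in D(b^k)$.

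Thus $z$ has range in $D(b^k)$, and $y=b^kz$ is bounded by the closed graph theorem. It satisfies

$$Cy=\begin{pmatrix}b^k(z-z^3)\\ z\end{pmatrix},\qquad C=\begin{pmatrix}I-z_k^2\\ r^k\end{pmatrix}.$$

The family $C$ is regular, and it is injective with closed range. So it has the regular left inverse $(C^*C)^{-1}C^*$, and $y$ is regular. Therefore $z\in\mathcal I$. Since $\delta z=-\delta e\in\mathcal F$, (A.2) gives $z\in\mathcal F$. ∎

## References

[B] L. Boutet de Monvel, *Boundary problems for pseudo-differential operators*, Acta Math. 126 (1971), 11–51.

[Bu] T. Burak, *On spectral projections of elliptic operators*, Ann. Scuola Norm. Sup. Pisa 24 (1970), 209–230.

[CV] M. Capoferri and D. Vassiliev, *Invariant subspaces of elliptic systems I: pseudodifferential projections*, arXiv:2103.14325.

[Ga1] A. Gaarde, *Noncommutative residue of projections in Boutet de Monvel's calculus*, J. Noncommut. Geom. 8 (2014), 265–274. The question on the norm closure is at the end of Section 3 of arXiv:0709.3407.

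[Ga2] A. Gaarde, *Projections and residues on manifolds with boundary*, PhD thesis, University of Copenhagen, 2008.

[GG] A. Gaarde and G. Grubb, *Logarithms and sectorial projections for elliptic boundary problems*, Math. Scand. 103 (2008), 243–277; arXiv:math/0703878.

[GS] H. Gimperlein and E. Schrohe, *Spectral projections of boundary problems and the regularity of the eta function*, announcement, 2009.

[G1] G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed., Birkhäuser, 1996.

[G2] G. Grubb, *The sectorial projection defined from logarithms*, arXiv:1102.4051.

[P] R. Ponge, *Spectral asymmetry, zeta functions and the noncommutative residue*, arXiv:math/0310102.

[RS] S. Rempel and B.-W. Schulze, *Complex powers for pseudo-differential boundary problems I*, Math. Nachr. 111 (1983), 41–109.

[S] R. T. Seeley, *Norms and domains of the complex powers $A_B^z$*, Amer. J. Math. 93 (1971), 299–309.

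[W] M. Wodzicki, *Local invariants of spectral asymmetry*, Invent. Math. 75 (1984), 143–177.
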